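\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\baselinestretch}{1.2}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\n}{\nabla}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rr}{\mathcal{R}}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{2cm}
\begin{center}
{\LARGE\sc Anti-Gravity without Graviphotons\\}
\vspace{3mm}
{\sc Repulsion on a Calabi-Yau Manifold\\}
\vspace{3cm}
{\sc Abstract}
\end{center}

Two Kaluza-Klein particles anti-gravitate when the net static force
between them vanishes. The known examples rely on a flat compact
direction and on the graviphoton that comes with it. We show that
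neither is needed. On a Ricci-flat Calabi-Yau threefold, the resolved
$T^6/\mathbb{Z}_3$ orbifold, we find pairs of neutral modes whose total
long-range attraction, in units of Newton's, tends to
$\frac73(1-\sigma)$. The parameter $\sigma$ is set by the radius of the
resolution and can take any positive value. The force can therefore be
cancelled, or turned into a repulsion of arbitrary strength, which
never happens on a flat manifold. For a suitably tuned radius, two
stars made of these modes remain at rest in the ten-dimensional theory
to all orders in Newton's constant.
\vfill
\end{titlepage}

\section{Introduction.}

\hspace*{2em} The sign of a static force is usually read off the spin
of the particle that carries it: even spin attracts and odd spin
repels. The rule, however, applies only to like charges. Gravity knows
no other kind, all masses being positive. A massless scalar can instead
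couple to two bodies with opposite signs, and it then pushes them
apart.

{\em Anti-gravity}, in the sense of Scherk~\cite{Scherk}, is the
cancellation of Newton's force by the massless partners of the
graviton. Fabbrichesi and Roland~\cite{FR} called it {\em strong} when
it holds to all orders in Newton's constant $G_N$. They showed that it
is strong for the Kaluza-Klein modes of massless fields whenever the
compact manifold has a flat direction. They also showed that a
Ricci-flat manifold without such a direction has no massless
graviphoton, and concluded that the phenomenon is peculiar to toroidal
compactification. On a Calabi-Yau manifold, in particular, it would be
absent at long distances.

The balance of long-range forces has been studied extensively since.
Gibbons and Wells~\cite{GW} derived anti-gravity bounds on mass and
charge from the focusing of light rays in five dimensions. More
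recently the subject has returned with the repulsive force
conjecture~\cite{Palti,HRR}. Forces among the modes of a circle have
been computed in this context~\cite{HRR,BBL}, and the self-force of
extremal spherical black holes has been shown to vanish in a large
class of theories~\cite{Heidenreich}. In these balances the repulsion
comes from a gauge field. The scalar charges of Kaluza-Klein towers are
well understood at infinite distance in moduli space~\cite{Taxonomy},
but much less so in its interior. There, numerical work on the
quintic~\cite{AR} shows that some masses rise with a modulus while
others fall. Opposite scalar charges thus do occur. Whether they can
overcome the graviton and the volume modulus, which always attract, has
to our knowledge not been settled.

In this paper we show that they can. We work with the same theory as
ref.~\cite{FR}, that is, Einstein gravity and massless neutral fields
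on the product of Minkowski space and a compact Ricci-flat manifold. We
find that:
\begin{itemize}
\item a flat direction is necessary for anti-gravity between {\em
identical} states, but not between different ones: it occurs on a
simply connected Calabi-Yau threefold, where there is no graviphoton;
\item on the same manifold the net force can be {\em repulsive}, and
larger than Newton's by any prescribed factor;
\item the cancellation can be maintained to all orders in $G_N$ by
tuning a single modulus.
\end{itemize}

The mechanism is easily described. The levels of a torus are highly
degenerate, and the states of one level can be superposed so as to
focus near an orbifold point. When the point is resolved, such a state
feels the resolution much more than a plane wave does. We shall see
that one focused state is pushed up in mass and another is pushed down.
The two carry large and opposite charges under the modulus of the
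resolution.

Section 2 derives the static potential on a general Ricci-flat
manifold. Section 3 introduces our example. In section 4 we compute the
force, with full control of the errors, and in section 5 we include the
non-linear corrections. Section 6 collects our conclusions and the
limits of the result. The estimates on the Ricci-flat metric are proved
in an appendix.

\section{The static force on a Ricci-flat manifold.}

\subsection{Exchange of zero modes.}
\hspace*{2em} The background is $M_D\times K$, with coordinates
$(t,x,y)$, where $K$ is compact, Ricci flat and of dimension $E$. We
denote its metric by $\phi$, its Laplacian by $\Delta$ and the average
over $K$ by $\av{\cdots}$. We take the Lichnerowicz operator $\Delta_L$
to be non-negative, as it is on flat and on Calabi-Yau
manifolds~\cite{DWW}.

In De Donder gauge a static perturbation of the metric is governed by
the operator $-\n_x^2+\Delta_L$, so that only the zero modes of
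$\Delta_L$ carry long-range forces. These are the constants for the
external components, the parallel one-forms for the mixed ones
(graviphotons), and, for the internal ones, $\phi$ itself together with
the transverse traceless zero modes (shape moduli). By Bochner's
theorem the parallel one-forms are the harmonic ones. A flat direction
therefore exists if and only if $b_1(K)>0$.

A Kaluza-Klein state at rest is a mode of a massless field,
\beq
\Phi=e^{-imt}\psi(y)\, ,\qquad -\Delta\psi=m^2\psi\, ,\qquad
\av{|\psi|^2}=1\, .
\eeq
Its energy-momentum tensor is
$2\,\mathrm{Re}\,\di\bar\Phi\otimes\di\Phi$ plus the metric times a
function of zero average. The second term is orthogonal to all zero
modes. The projection of the first is, per unit mass,
\beq
\T=\di t\otimes\di t-\di t\otimes j-j\otimes\di t+\frac{\phi}{E}+\tau\, .
\label{T}
\eeq
Here $j$ is the parallel part of $\mathrm{Im}(\bar\psi\,\di\psi)/m$,
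and $\tau$ is the projection of
$\mathrm{Re}(\di\bar\psi\otimes\di\psi)/m^2$ on the shape moduli.

The tensor (\ref{T}) is traceless. At a large distance $R$ the state
thus produces the field $2\kappa^2m\T/[(D-3)\Omega R^{D-3}]$, where
$\kappa^2=8\pi G_N$ and $\Omega$ is the area of the unit sphere in
$D-1$ dimensions. Coupling this field to a second state gives the
potential
\beq
V(R)=-\frac{\kappa^2m_1m_2}{(D-3)\,\Omega\,R^{D-3}}\;\F_{12}\, ,
\eeq
where
\beq
\F_{12}=\av{\T_1\cdot\T_2}
=1+\frac1E-2\,j_1\cdot j_2+\av{\tau_1\cdot\tau_2}\, .
\label{F}
\eeq
Newton's force alone corresponds to $\F=(D-3)/(D-2)$, which is $1/2$ in
four dimensions.

Under a shape deformation $\delta\phi=h$ the mass changes by
\beq
\delta m^2=-\av{h(\n\bar\psi,\n\psi)}=-m^2\av{h\cdot\tau}\, .
\label{HF}
\eeq
Hence $\tau$ is minus the gradient of $\log m^2$, and (\ref{F}) is the
familiar sum of tensor, vector and scalar
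exchange~\cite{Palti,HRR,Heidenreich}. The massive spin-2 modes of the
metric have the same masses as the scalar modes for all values of the
moduli. Their spin-independent potential is therefore the same, and the
results of section 4 apply to pure gravity as well.

\subsection{Identical states and flat manifolds.}
\hspace*{2em} Two simple facts tell us where to look. The first is
that
\begin{itemize}
\item identical states never repel, and there is a state with
$\F_{11}=0$ if and only if $K$ has a flat direction.
\end{itemize}
If $j=0$, eq.~(\ref{F}) gives $\F_{11}\geq1+1/E$. Otherwise let
$e=j/|j|$. Since $e\otimes e$ is a zero mode, the Cauchy-Schwarz
inequality gives
\beq
\av{(\phi/E+\tau)(e,e)}=\av{|\partial_e\psi|^2}/m^2\geq|j|^2\, ,
\eeq
and so $\F_{11}\geq(1-|j|^2)^2$. Conversely, let $\theta\neq0$ be a
parallel one-form with periods in $2\pi\mathbb{Z}$. For
$\psi=\exp(i\int\theta)$ the tensor $\T$ is the square of a null
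covector, and $\F_{11}=0$. This is the anti-gravity of
refs.~\cite{Scherk,FR}.

The second fact is that
\begin{itemize}
\item on a flat manifold no two states repel.
\end{itemize}
Indeed, on a covering torus $\psi=\sum c_pe^{ip\cdot y}$, and
\beq
\F_{12}=\sum_{p,p'}|c_p|^2|c'_{p'}|^2(1-\hat p\cdot\hat p')^2\geq0\, ,
\eeq
where $\hat p=p/|p|$. A net repulsion requires two different states and
a curved manifold.

\section{A manifold with no flat directions.}

\subsection{The $Z$ manifold.}
\hspace*{2em} From now on $D=4$ and $E=6$. Let $\varpi=e^{2\pi i/3}$.
We take $\mathbb{Z}[\varpi]^3\subset\mathbb{C}^3$ as the lattice of
momenta, and call $\Lambda$ the lattice of those $y$ for which
$p\cdot y\in2\pi\mathbb{Z}$ for all momenta $p$. The quotient of the
torus $\mathbb{C}^3/(1-\varpi)\Lambda$ by $y\rightarrow\varpi y$ has 27
singular points, located at $\Lambda$. Replacing each by a
$\mathbb{CP}^2$ gives the $Z$ manifold $K$~\cite{CHSW}. It is simply
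connected and has holonomy SU(3), with $h^{1,1}=36$ and $h^{2,1}=0$.

Let $G$ be the group generated by the permutations of the three complex
coordinates and by the multiplication of any one of them by a sixth
root of unity. Both $G$ and the translations by $\Lambda$ act on $K$.
We call {\em symmetric} whatever is invariant under both. A symmetric
function is a $G$-invariant function on the torus
$T=\mathbb{C}^3/\Lambda$, on which only the origin is resolved. We
denote the volume of $T$ by $v$, its flat metric by $\phi_0$, its
complex structure by $J$ and the distance from the origin by $\rho$.

Of the 36 moduli, only two are symmetric: the volume and the common
radius $a$ of the resolutions. The tensor $\tau$ of a symmetric state
is symmetric, and so it points along the second.

\subsection{The Ricci-flat metric.}
\hspace*{2em} Near the origin the metric is modelled on that of
Calabi~\cite{Calabi},
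\beq
\phi_C=\frac{\rho^4}{r^4}\left(\di\rho^2+\rho^2\vartheta^2\right)
+r^2\di s^2_{\mathbb{CP}^2}\, ,\qquad r^6=\rho^6+a^6\, ,
\label{Calabi}
\eeq
where $\vartheta^2+\di s^2_{\mathbb{CP}^2}$ is the unit five-sphere.
Far from the origin it is determined by the Green's function $\mathcal{G}$
of $T$, which obeys $\Delta_0\mathcal{G}=\delta-1/v$. We define
\beq
A=\frac{2\pi^3}{3}a^6\, ,\qquad
\Theta=\frac14\left[\n^2\mathcal{G}+\n^2\mathcal{G}(J\cdot,J\cdot)\right]
+\frac{\phi_0}{12v}\, ,
\eeq
with $\n^2\mathcal{G}$ the flat Hessian.

We prove in the appendix that, for small $a$, there is a smooth family
$\phi_a$ of symmetric Ricci-flat K\"ahler metrics with the following
properties. Its volume form is exactly that of $\phi_0$, so that
averages of symmetric functions are ordinary averages over $T$. The
tensor $h=a\,\partial_a\phi_a$ is a transverse traceless zero mode.
For $\rho$ less than a fixed $\rho_0$, in the norm of $\phi_C$,
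\beq
\phi_a=\phi_C+O(a^6)\, ,\qquad h=a\,\partial_a\phi_C+O(a^6)\, ,
\label{near}
\eeq
while for $\rho\geq a$
\beq
\phi_a=\phi_0+A\Theta+O(a^{12}\rho^{-12})\, ,\qquad
h=6A\Theta+O(a^{12}\rho^{-12})\, .
\label{far}
\eeq

The tensor $a\,\partial_a\phi_C$ has two eigenvalues $-4a^6/r^6$ and
four eigenvalues $2a^6/r^6$. Hence $|h|\leq Ca^6/r^6$ and, since the
unit five-sphere has area $\pi^3$,
\beq
\av{|h|^2}=\frac{\pi^3}{v}\int_a^\infty\frac{48a^{12}}{r^{12}}\,r^5\di r
+O(a^{12})=\frac{8\pi^3a^6}{v}+O(a^{12})\, .
\label{norm}
\eeq
For symmetric modes with simple eigenvalues $\lambda_I=m_I^2$,
eqs.~(\ref{F}) and (\ref{HF}) now become
\beq
\F_{IJ}=\frac76+
\frac{(a\,\partial_a\log\lambda_I)(a\,\partial_a\log\lambda_J)}{\av{|h|^2}}\, .
\label{FZ}
\eeq

\section{From attraction to repulsion.}

\hspace*{2em} For any fixed level the second term in (\ref{FZ}) goes to
zero with $a$. We must therefore go up in the spectrum as $a$
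decreases. The levels of $T$ are the integers $N=|p|^2$, and the number
of momenta at level $N$ is given by the classical formula
\beq
d_N=27\sum_{s|N}\left(\frac{N/s}{3}\right)s^2
-9\sum_{s|N}\left(\frac{s}{3}\right)s^2\, ,
\eeq
in terms of Legendre symbols. It lies between two constant multiples of
$N^2$. We trade $a$ for the parameter
\beq
\sigma=\frac{\pi^3a^6d_N^2}{11025\,v}\, ,
\label{sigma}
\eeq
so that $a$ is of order $N^{-2/3}$ at fixed $\sigma$. Our main result
is the following:
\begin{itemize}
\item Let $\sigma$ range over any compact interval of positive numbers.
For all large $N$, the Laplacian of $\phi_a$ has two real symmetric
eigenfunctions $\psi_1$, $\psi_2$ with eigenvalues
$\lambda_I=N+O(1/N)$. These eigenvalues are simple among symmetric
functions and depend smoothly on $a$. As $N\rightarrow\infty$,
uniformly in $\sigma$,
\beq
\F_{12}\rightarrow\frac76(1-\sigma)\, ,\quad
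\F_{11}\rightarrow\frac76(1+189\sigma)\, ,\quad
\F_{22}\rightarrow\frac76\left(1+\frac{\sigma}{189}\right) .
\label{main}
\eeq
\end{itemize}
In particular, $\F_{12}$ vanishes exactly at some value of $\sigma$
close to one. For larger $\sigma$ the two states repel, with a force
that approaches $\frac73(\sigma-1)$ times Newton's.

The proof takes the rest of this section. We first diagonalize the
matrix of first-order perturbation theory, and then show that it does
describe the true eigenvalues and their derivatives.

\subsection{The splitting of a level.}
\hspace*{2em} Let $\V_0$ be the space of real symmetric functions
$e=\sum c_pe^{ip\cdot y}$ with $|p|^2=N$. They are even, and therefore
$\n e$ vanishes at the origin. We define a symmetric operator $M$ on
$\V_0$ by
\beq
\av{e\,Me'}=-\av{\Theta(\n e,\n e')}\, .
\label{M}
\eeq
The integral converges absolutely, and is insensitive to the delta
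function that $\Theta$ contains as a distribution.

The Fourier coefficient of $\Theta$ at $k\neq0$ is
$(k\otimes k+Jk\otimes Jk)/(4v|k|^2)$. Put $k=p'-p$,
$\xi=\hat p\cdot\hat p'$ and $\zeta=J\hat p\cdot\hat p'$. Then
\beq
|k|^2=2N(1-\xi)\, ,\quad (k\cdot p)(k\cdot p')=-\frac{|k|^4}{4}\, ,\quad
(Jk\cdot p)(Jk\cdot p')=N^2\zeta^2\, ,
\eeq
so that the off-diagonal entries of $M$ are
$(N/8v)[1-\xi-\zeta^2/(1-\xi)]$. The term linear in $\xi$ drops out on
even functions. Up to a diagonal matrix of norm $O(N)$, we are left
with
\beq
M_{pp'}=\frac{N}{8v}\,\mathcal{K}(\hat p,\hat p')\, ,\qquad
\mathcal{K}=1-\frac{\zeta^2}{1-\xi}\, .
\eeq
The kernel $\mathcal{K}$ is bounded by one, and continuous off the
diagonal.

Consider it first as an integral operator on the five-sphere, with the
normalized measure. At fixed $\xi$ the average of $\zeta^2$ is
$(1-\xi^2)/5$. The constant function has therefore the eigenvalue
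$1-\av{1+\xi}/5=4/5$.

To find the other eigenvalues, let $\mathcal{D}$ generate the rotation
$\hat p'\rightarrow e^{i\alpha}\hat p'$, and let
$g(\xi)=\xi+(1-\xi)\log(1-\xi)$. From $(\mathcal{D}\xi)^2=\zeta^2$ and
$\mathcal{D}^2\xi=-\xi$ one obtains
\beq
\mathcal{K}=1+\xi+\log(1-\xi)-(\mathcal{D}^2+1)\,g(\xi)\, .
\eeq
By the formulas of Funk-Hecke and Rodrigues, a kernel $F(\xi)$ acts on
the harmonics of degree $\ell$ as the number
\beq
\frac{8}{3\pi}\,\frac{\Gamma(5/2)}{2^\ell\,\Gamma(\ell+5/2)}
\int_{-1}^1F^{(\ell)}(\xi)\,(1-\xi^2)^{\ell+3/2}\,\di\xi\, .
\eeq
For $\ell\geq2$ this Beta integral gives $-24(\ell-1)!/(\ell+4)!$ for
$\log(1-\xi)$, and $120(\ell-2)!/(\ell+5)!$ for $g$. On the harmonics
with $\mathcal{D}^2=-q^2$, where $|q|\leq\ell$, the eigenvalue of
$\mathcal{K}$ is then
\beq
\mu_{\ell q}=24\,\frac{(\ell-2)!}{(\ell+5)!}
\left[5q^2-\ell(\ell+4)\right] .
\label{mu}
\eeq

Only $G$-invariant harmonics concern us. They have $\ell$ even and $q$
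a multiple of six. There is none with $\ell=2$. There is exactly one
with $\ell=4$, the harmonic part of $\sum_i|p_i|^4$, and it has $q=0$.
For $\ell\geq6$, eq.~(\ref{mu}) gives
$-1/1155\leq\mu_{\ell q}\leq96\,\ell!/(\ell+5)!$. The largest and the
smallest eigenvalues are thus simple and isolated, and they have
opposite signs:
\beq
\mu_1=\frac45\, ,\qquad \mu_2=\mu_{40}=-\frac{4}{945}\, .
\label{mu12}
\eeq

We now return to the lattice. If $Y$ is a harmonic polynomial of degree
$\ell\geq1$, the sum of $Y(p)$ over the level $N$ is a Fourier
coefficient of a cusp form of weight $3+\ell$. By Hecke's bound it is
$O(N^{(3+\ell)/2})$~\cite{Iwaniec}. The average of $Y(\hat p)$ over the
level is then $O(N^{-1/2})$, and the directions $\hat p$ become
uniformly distributed.

Split $\mathcal{K}$ into its part of degree at most $L$ and a
remainder. The first part has finite rank. The corresponding
eigenvalues of the matrix $\mathcal{K}/d_N$ converge to those found
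above, because the harmonics become orthonormal on the level. The
Hilbert-Schmidt norm of the remaining matrix converges to the $L^2$
norm of the remainder, which is small for large $L$. It follows that
the extreme eigenvalues of $M$ are
\beq
\frac{Nd_N}{8v}\left(\mu_I+o(1)\right) ,\qquad I=1,2\, .
\label{Mspec}
\eeq
They are simple, and separated from all others by a fixed fraction of
$Nd_N$.

\subsection{Control of the eigenfunctions.}
\hspace*{2em} The perturbation is not small near the origin, and the
level grows as $a$ shrinks. Perturbation theory must therefore be
justified. In this subsection we assume only that $0<a\leq CN^{-2/3}$.
All constants are independent of $N$ and $a$.

Let $\V$ be the span of the symmetric eigenfunctions of $\phi_a$ with
$|\lambda-N|\leq\frac12$. On $\V$ we write $-\Delta=N+B$, with
$\|B\|\leq\frac12$. Let $P$ be the orthogonal projection on $\V_0$.
Below, $\psi$ is any unit vector of $\V$, and $S$ is the largest value
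of $\sup|\psi|$ among such vectors.

\medskip\noindent
{\em Gradients.} On a Ricci-flat manifold the heat flow obeys
$|\n e^{s\Delta}f|\leq(2s)^{-1/2}\sup|f|$~\cite{BGL}. Applying this to
$\psi=\int_0^\infty e^{-Ns}e^{s\Delta}(N-\Delta)\psi\,\di s$, and
recalling that $\Delta$ preserves $\V$, we find
\beq
|\n\psi|\leq CN^{1/2}S\, ,\qquad |\n\Delta\psi|\leq CN^{3/2}S\, .
\label{grad}
\eeq

\medskip\noindent
{\em Fourier coefficients.} Let $c_p(\psi)=\av{\psi\,e^{-ip\cdot y}}$.
We integrate by parts once with $\phi_a$ and once with $\phi_0$. This
is allowed because the symmetrized plane wave is bounded and has a
square-integrable gradient on $K$, and so does $\psi$ on $T$. The
result is
\beq
c_p\big((N+B-|p|^2)\psi\big)=
\av{(\phi_a^{-1}-\phi_0^{-1})(\di\psi,\di e^{-ip\cdot y})}\, .
\label{weak}
\eeq
By (\ref{Calabi}), (\ref{near}) and (\ref{far}), for any smooth $e$ on
$T$,
\beq
\left|(\phi_a^{-1}-\phi_0^{-1})(\di\psi,\di e)\right|
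\leq\frac{Ca^6}{r^4\rho^2}\,|\n\psi|\,|\n e|_0\, ,
\label{weight}
\eeq
where $|\cdot|_0$ is the flat norm. The weight in (\ref{weight}) has
average at most $Ca^6\log(1/a)\leq CN^{-4}\log N$. For $|p|^2\neq N$ we
can invert $N+B-|p|^2$ on $\V$, and we obtain
\beq
|c_p(\psi)|\leq CSN^{-7/2}\log N\;\frac{|p|}{\big||p|^2-N\big|}\, .
\label{cp}
\eeq

\medskip\noindent
{\em Size of $\psi$.} Convolve $\psi$ with a mollifier whose Fourier
transform is one for $|p|\leq N^{3/5}$ and zero for $|p|\geq2N^{3/5}$.
Two points at flat distance $s$ are within $C(s+a)$ of each other on
$K$. By (\ref{grad}), the convolution therefore changes $\psi$ by at
most $CSN^{-1/10}$. The last factor in (\ref{cp}), summed over
$|p|\leq2N^{3/5}$, is at most $CN^3$. Hence
$|\psi-P\psi|\leq CSN^{-1/10}$. Since $|P\psi|\leq d_N^{1/2}\leq CN$,
we conclude that
\beq
S\leq CN\, ,\qquad |\psi-P\psi|\leq CN^{9/10}\, .
\label{sup}
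\eeq

The squares of (\ref{cp}), summed over $|p|\leq N^{3/5}$, now give at
most $CN^{-2}\log^2N$. The higher momenta give at most
$N^{-6/5}\av{|\n\psi|_0^2}\leq CN^{-1/5}$, because the region
$\rho\leq a$ contributes only $O(a^6N^3)$ to the last average. Thus
\beq
\av{(\psi-P\psi)^2}\leq CN^{-1/5}\, ,
\label{iso}
\eeq
and $P$ is nearly an isometry on $\V$.

\medskip\noindent
{\em Gradients again.} Let $\rho_1=N^{-11/20}$, which is much larger
than $a$. The flat Hessian of $P\psi$ is at most $CN^2$. For
$\rho\geq\rho_1/2$ we then have $|\Delta(\psi-P\psi)|\leq CN^2$. The
interior gradient estimate on balls of radius $\rho_1/2$, together with
(\ref{sup}), yields
\beq
|\n(\psi-P\psi)|\leq C\left(N^{9/10}/\rho_1+N^2\rho_1\right)
\leq CN^{29/20}\qquad(\rho\geq\rho_1)\, .
\label{out}
\eeq
Moreover $|\n P\psi|_0\leq CN^2\rho$, so that
$|\n\psi|\leq CN^{29/20}$ at $\rho=\rho_1$. Inside, Bochner's formula
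and (\ref{grad}) give $\Delta|\n\psi|\geq-CN^{5/2}$, while
$\Delta r^2=12+O(a^6)$. The maximum principle, applied to
$|\n\psi|+CN^{5/2}r^2$, shows that
\beq
|\n\psi|\leq CN^{29/20}\qquad(\rho\leq\rho_1)\, .
\label{in}
\eeq
Both (\ref{out}) and (\ref{in}) improve by $N^{-1/20}$ on the bound
$CN^{3/2}$ in (\ref{grad}).

\medskip\noindent
{\em The effective operator.} For a unit vector $e$ of $\V_0$,
eq.~(\ref{weak}) reads
$\av{e\,B\psi}=\av{(\phi_a^{-1}-\phi_0^{-1})(\di\psi,\di e)}$. We drop
the region $\rho\leq\rho_1$ and replace $\psi$ by $P\psi$ outside it.
By (\ref{weight}), (\ref{out}) and (\ref{in}) this costs
\beq
O\!\left(N^{-4}\log N\cdot N^{29/20}\cdot N^{3/2}\right)
=O\!\left(N^{-21/20}\log N\right) .
\eeq
Replacing $\phi_a^{-1}-\phi_0^{-1}$ by $-A\Theta$ then costs
$O(a^{12}\rho_1^{-6}N^3)=O(N^{-17/10})$. Restoring the inner region in
(\ref{M}) costs $O(a^6N^4\rho_1^2)=O(N^{-11/10})$. All three errors are
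$o(1/N)$. The same steps apply to $h$, and so
\begin{align}
PB&=A\,MP+o(1/N)\, ,\label{eff}\\
-\av{h(\n\psi,\n\psi)}&=6A\,\av{P\psi\,MP\psi}+o(1/N)\, ,\label{effh}
\end{align}
the first equation holding in operator norm.

\medskip\noindent
{\em Counting the states.} It remains to see that $P$ maps $\V$ onto
$\V_0$. Since $A\|M\|\leq C/N$, eqs.~(\ref{iso}) and (\ref{eff}) give
$\|B\|\leq C/N$. No eigenvalue can then cross $N\pm\frac12$, and
$\dim\V$ does not depend on $a$. Now let $a\rightarrow0$ at fixed $N$.
We modify each $e$ in $\V_0$ by a cut-off that makes it constant for
$\rho\leq\sqrt a$ and leaves it unchanged for $\rho\geq2\sqrt a$. Its
Hessian stays bounded, because $e-e(0)=O(\rho^2)$, and so
$(\Delta+N)e$ tends to zero in $L^2$. Hence $\dim\V\geq\dim\V_0$. As
$P$ is injective, it is bijective.

\subsection{The force.}
\hspace*{2em} By (\ref{iso}) and (\ref{eff}), $B$ is orthogonally
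equivalent to $AM+o(1/N)$. When $\sigma$ stays in a compact interval of
positive numbers, $ANd_N$ is of exact order $1/N$. According to
(\ref{Mspec}), the largest and the smallest eigenvalues in $\V$ are
then simple, hence smooth in $a$, and they are
\beq
\lambda_I=N+\frac{\pi^3a^6Nd_N}{12v}\left(\mu_I+o(1)\right) .
\eeq
Their derivatives follow from (\ref{HF}), (\ref{eff}) and (\ref{effh}):
\beq
a\,\partial_a\lambda_I=6(\lambda_I-N)+o(1/N)\, .
\eeq
Inserting this and (\ref{norm}) into (\ref{FZ}) gives
\beq
\F_{IJ}=\frac76+\frac{\pi^3a^6d_N^2}{32v}\,\mu_I\mu_J+o(1)\, .
\eeq
With the values (\ref{mu12}) and the definition (\ref{sigma}), this is
(\ref{main}), and the proof is complete.

\section{Does the balance survive the non-linear corrections?}

\subsection{Two stars at rest.}
\hspace*{2em} Since our states attract their own kind, they can form
boson stars. We build one star out of each mode, using two complex
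massless fields in ten dimensions. With $\kappa$ absorbed in the
fields, the equations are
\beq
\hat R_{\hat\mu\hat\nu}=2\sum_I\mathrm{Re}\,
\partial_{\hat\mu}\bar\Phi_I\,\partial_{\hat\nu}\Phi_I\, ,\qquad
\Box\Phi_I=0\, .
\label{eom}
\eeq
We look for a static metric $\hat g$ and for
\beq
\Phi_I=e^{-i\omega_It}F_I(x,y)\, ,\qquad \omega_I^2=\lambda_I-\eta^2\, ,
\eeq
with $F_I$ real. A star of mass $M_*$ has size $1/\eta$, with $\eta$
proportional to $G_Nm^2M_*$. The expansion in $\eta$ is thus the
expansion in Newton's constant. We put $X=\eta x$, and prove that:
\begin{itemize}
\item Fix $N$ so large that $\F_{12}$ changes sign. Fix also two
distinct points $X_1$, $X_2$ and an integer $n$. For every sufficiently
small $\eta$ there are a radius $a$ and smooth fields of the above
form, asymptotic to $M_4\times(K,\phi_a)$, that describe a star of the
mode $\psi_1$ at $X_1$ and a star of the mode $\psi_2$ at $X_2$, and
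satisfy (\ref{eom}) up to a uniform error $O(\eta^n)$.
\end{itemize}
No massive mode is truncated. Unlike the dipolar boson stars of
ref.~\cite{CHRS}, which are held apart by a short-range repulsion, the
two stars can be any number of radii from each other.

We use a Lyapunov-Schmidt reduction. The stars are first held in place
by external forces, which are then shown to vanish. All fields are
symmetric, and invariant under the group O(2) that fixes the axis $X^3$
through $X_1$ and $X_2$. We let $a$ vary in a closed interval on which
$|\F_{12}|\leq\delta$, and at whose ends $\F_{12}$ has opposite signs.
Such an interval exists for any $\delta>0$.

Let $Q$ be the positive radial solution of
\beq
-\n_X^2Q+Q=\left(\frac{1}{4\pi|X|}*Q^2\right)Q\, ,
\label{Q}
\eeq
which decays exponentially~\cite{Lieb}, and let
$Z_I=\partial_3Q(X-X_I)$. In place of (\ref{eom}) we solve
\begin{align}
\hat R_{\hat\mu\hat\nu}-\n_{(\hat\mu}W_{\hat\nu)}&=2\sum_I\mathrm{Re}\,
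\partial_{\hat\mu}\bar\Phi_I\,\partial_{\hat\nu}\Phi_I\, ,\label{red1}\\
\Box\Phi_I&=\eta^4b_IZ_I\psi_I\,e^{-i\omega_It}\, .\label{red2}
\end{align}
Here $W^{\hat\rho}=\hat g^{\hat\mu\hat\nu}
(\Gamma-\Gamma_{(B)})^{\hat\rho}_{\hat\mu\hat\nu}$ is the De Donder
vector relative to the background. The numbers $b_I$ are unknowns, and
measure the external forces. We must show in the end that $W$, $b_1$
and $b_2$ vanish.

\subsection{The expansion.}
\hspace*{2em} The static symmetric zero modes are $\di t^2$,
$\di x^i\di x^j$, $\phi_a$ and $h$. Each small combination $u$ of them
is tangent to a family of Ricci-flat product metrics. Because $K$ has
no harmonic one-forms, its vector Laplacian is invertible, and a
diffeomorphism of $K$ brings these metrics to the gauge $W=0$. We
obtain a smooth family $\gamma(u)=\hat g_{(B)}+u+O(u^2)$ of solutions
independent of $x$. Our ansatz is
\beq
\hat g=\gamma\big(\eta^2u(X)\big)+\eta^4w(X,y)\, ,\qquad
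F_I=\eta^2f_I(X)\psi_I+\eta^4\chi_I(X,y)\, .
\eeq
At each $X$, $w$ is orthogonal to the zero modes and $\chi_I$ to
$\psi_I$. The positions are fixed by $\int Z_If_I=0$.

Let $\A^s$ be the class of smooth fields whose $X$-derivatives of order
$k$ are $O(|X|^{-s-k})$, together with all their $y$-derivatives. We
seek formal power series in $\eta$ with coefficients
\beq
u\in\A^1\, ,\qquad w\in\A^3\, ,\qquad f_I,\ \chi_I\in\A^\infty\, .
\eeq
Projecting (\ref{red1}) and (\ref{red2}) on the zero modes, on
$\psi_I$, and on their complements gives
\begin{align}
\n_X^2u&=-4\sum_I\lambda_I\T_If_I^2+\eta\Rr_1\, ,\label{e1}\\
\n_X^2f_I-f_I+\lambda_I\av{\T_I\cdot u}f_I&=b_IZ_I+\eta\Rr_{2I}\, ,
\label{e2}\\
\Delta_Lw&=\Sigma(f)+\eta\Rr_3\, ,\label{e3}\\
(\Delta+\lambda_I)\chi_I&=\Sigma_I(u,f)+\eta\Rr_{4I}\, .\label{e4}
\end{align}
The sources $\Sigma$, $\Sigma_I$ and the coefficients of the series
$\Rr$ are polynomials in the fields and their derivatives. Those that
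contain $f_I$ or $\chi_I$ are in $\A^\infty$. This covers $\Sigma$,
$\Sigma_I$, $\Rr_{2I}$ and $\Rr_{4I}$.

The purely gravitational terms need more care. Since $\gamma$ is a
solution for constant $u$, each of them contains either $w$ or an
$X$-derivative of $u$, and those in $\Rr_3$ are in $\A^3$. The terms
linear in $w$ alone are orthogonal to the zero modes. The terms
$u^k\partial_Xu$ are odd under $x\rightarrow-x$, and so have only mixed
components, for which there is no zero mode. What is left in $\Rr_1$
decays at least as $u\,\partial_X^2u$, $(\partial_Xu)^2$ or $uw$, and
is in $\A^4$. This is what we need, because $\n_X^{-2}$ maps $\A^4$
into $\A^1$.

At lowest order we eliminate $u$ from (\ref{e1}) and (\ref{e2}), and
find
\beq
\n_X^2f_I-f_I-4\sum_J\lambda_I\lambda_J\F_{IJ}
\left(\n_X^{-2}f_J^2\right)f_I=b_IZ_I\, .
\label{newton}
\eeq
The coefficients (\ref{F}) have reappeared. If $\F_{12}=0$ the stars
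decouple, and
\beq
f_I=\frac{Q(X-X_I)}{2\lambda_I\sqrt{\F_{II}}}\, ,\qquad b_I=0
\label{stars}
\eeq
is a solution wherever they are placed.

Lenzmann~\cite{Lenzmann} has proved that the kernel in $L^2$ of the
linearization of (\ref{Q}) is spanned by the three derivatives
$\partial_iQ$. Only $\partial_3Q$ has our axial symmetry. The
linearized operator is self-adjoint, and is a relatively compact
perturbation of $\n_X^2-1$. With the unknowns $b_I$ and the conditions
$\int Z_If_I=0$, the linearization of (\ref{newton}) at (\ref{stars})
is therefore invertible. For small $\delta$ the implicit function
theorem gives a solution close to (\ref{stars}) on the whole interval
of $a$, and the linearization there is still invertible. By elliptic
regularity and the mass term, the solution is in $\A^\infty$ and the
inverse preserves this class.

At each higher order, (\ref{e1}) and (\ref{e2}) are this same linear
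system with known sources. Equations (\ref{e3}) and (\ref{e4}) are then
solved on $K$ at each point $X$. The operators there are invertible on
the chosen complements, since $\lambda_I$ is simple among symmetric
functions. We have thus solved (\ref{red1}) and (\ref{red2}) as formal
series, with coefficients continuous in $a$.

\subsection{Releasing the stars.}
\hspace*{2em} The Bianchi identity, applied to (\ref{red1}) and
(\ref{red2}), gives a linear equation for $W$:
\beq
\Box W_{\hat\mu}+\hat R_{\hat\mu}{}^{\hat\nu}W_{\hat\nu}
=-4\eta^4\sum_Ib_IZ_I\psi_I\,\partial_{\hat\mu}F_I\, .
\label{bianchi}
\eeq
Write $W=\bar W+W'$, where $\bar W^i(X)$ is the average over $K$ of the
external components. We claim that, for any given $b_I$,
eq.~(\ref{bianchi}) has a unique formal solution with
$\bar W\in\A^1$ and $W'\in\A^3$.

The leading operator on $W'$ is the vector Laplacian of $K$, which is
invertible. A constant $\bar W$ is annihilated when
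$\hat g=\gamma(u)$ with constant $u$. Every term in $\bar W$ therefore
contains $w$ or an $X$-derivative. Those with a single $X$-derivative
and no $w$ have only internal components, by the same parity argument
as before, and they are in $\A^3$. The equation for $\bar W$, divided
by $\eta^2$, then consists of $\n_X^2\bar W$, a term $uW'$ and terms of
higher order in $\eta$, the last two kinds being in $\A^4$. The system
is triangular at each order, and the claim follows.

By linearity $W=b_1W_1+b_2W_2$, where $W_I$ solves (\ref{bianchi}) with
the $I$-th source alone and unit coefficient. The expansion of
$\bar W_I$ begins with
\beq
\bar W_I=-4\eta^5\,\n_X^{-2}\left(Z_I\n_Xf_I\right)+O(\eta^6)\, .
\eeq
As the sources at each order are integrable, the third component of
$\bar W_I$ has a tail $\eta^5t_I/|X|$. Here $t_I$ is a power series
whose first term, $\pi^{-1}\int Z_I\,\partial_3f_I$, is not zero.

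On the other hand, $W$ is the De Donder vector of our metric. It is
made of $\partial_Xu$ and $w$, so that $\bar W\in\A^2$ and
$W'\in\A^3$, and it has no such tail. We conclude that
\beq
b_1t_1+b_2t_2=0\, ,
\eeq
which is the equality of action and reaction. Both $b_2$ and $W$ are
therefore equal to $b_1$ times a formal power series.

Only one condition is left. Multiply (\ref{newton}) for $I=1$ by
$\partial_3f_1$ and integrate. The self-interaction drops out, and at
lowest order
\beq
b_1\int Z_1\,\partial_3f_1=2\lambda_1\lambda_2\,\F_{12}
\int f_1^2\,\partial_3\n_X^{-2}f_2^2\, .
\eeq
For the profiles (\ref{stars}) the last integral is the Newtonian force
between two positive spherical distributions with different centers. It
does not vanish, and neither does it for small $\delta$. The leading
coefficient of $b_1$ thus has opposite signs at the two ends of our
interval.

Truncate all the series at order $n$. For small $\eta$ the truncated
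$b_1$ still changes sign, and we choose for $a$ one of its zeros. Then
$b_2$ and $W$ are $O(\eta^n)$. The truncated fields satisfy
(\ref{red1}) and (\ref{red2}) to the same accuracy, and hence they
satisfy (\ref{eom}) up to $O(\eta^n)$, as we set out to show.

\section{Conclusions.}

\hspace*{2em} Anti-gravity does not require a flat compact direction.
The conclusion of ref.~\cite{FR} holds for identical states, whose
attraction only a graviphoton can cancel. For different states the
shape moduli of a Calabi-Yau manifold can do the same, and they can do
more than any graviphoton on a torus: eq.~(\ref{main}) shows that the
net force has no lower bound in units of Newton's. This happens among
neutral modes of massless fields in Einstein's theory.

The result has limits that should be kept in mind. On a torus a single
vacuum gives equilibrium at all separations. In our example this is
true of the Newtonian force, but at higher orders the radius $a$ has to
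be adjusted to the masses and to the separation of the stars. We have
also not shown that the series of section 5 converges, nor that the
equilibrium is stable. No conserved momentum prevents our modes from
leaking into lighter ones, and effects beyond all orders may well be
present. Finally, the analysis is classical and the moduli are
massless. The overall size of $K$ is arbitrary, so that $a$ can be kept
far above the Planck length, but a potential for the moduli would give
the repulsion a finite range.

The two modes lie high in the tower, and we have not estimated how
large $N$ must be. It would be interesting to know whether the lightest
modes of some Calabi-Yau manifold can already repel each other.

\appendix
\section{The metric of the $Z$ manifold.}

\hspace*{2em} We derive here the properties quoted in section 3.2. The
method is the standard gluing construction~\cite{Joyce}, with the
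Green's function included in the approximate solution as in
ref.~\cite{AP}.

We normalize K\"ahler potentials so that $\rho^2$ gives $\phi_0$. The
potential $U_C$ of (\ref{Calabi}) obeys
$\di U_C/\di\rho^2=r^2/\rho^2$. It has the flat volume form, and
\beq
U_C=\rho^2-\frac{a^6}{6\rho^4}+O(a^{12}\rho^{-10})\, .
\eeq
Away from the origin we use
\beq
U_{out}=\left(1+\frac{A}{12v}\right)\rho^2+A\,\mathcal{G}\, .
\eeq
It gives the metric $\phi_0+A\Theta$, and $\Theta$ is traceless there.
Since $\mathcal{G}\sim-1/(4\pi^3\rho^4)$, near the origin
\beq
U_{out}=\rho^2-\frac{a^6}{6\rho^4}+AH+\mathrm{const}\, ,
\eeq
with $H$ harmonic, $G$-invariant and zero at the origin. There are no
invariant harmonics of degree one, two or three, so that
$H=O(\rho^4)$.

Let $\beta$ be a cut-off equal to one on $[0,1]$ and to zero beyond 2.
The potential
\beq
U=U_{out}+\beta(\rho/\rho_0)\left(U_C-\rho^2+\frac{a^6}{6\rho^4}\right)
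-A\,\beta(\rho/a)H
\eeq
defines a smooth symmetric K\"ahler metric $\tilde\phi$ on $K$. This
metric and its derivative $a\,\partial_a\tilde\phi$ satisfy
(\ref{near}) and (\ref{far}).

Write the volume form of $\tilde\phi$ as $1+\varepsilon$ times the flat
one. The terms linear in the corrections cancel because $\Theta$ is
traceless and $H$ is harmonic. The product of $A\,\partial\bar\partial H$
with $\phi_C-\phi_0$ is $O(a^{12}\rho^{-4})$. The inner cut-off
contributes $O(a^8)$ where $\rho\sim a$, and all other terms are
$O(a^{12})$. Hence
\beq
\varepsilon=O(a^{12}r^{-4})\, ,\qquad
a\,\partial_a\varepsilon=O(a^{12}r^{-4})\, ,
\label{eps}
\eeq
and each spatial derivative costs one more power of $r$.

The Ricci curvature of $\tilde\phi$ is $O(a^{12}r^{-6})$, and therefore
bounded. Its diameter and volume are bounded above and below. The
Green's function is then at most $C\,\mathrm{dist}^{-4}$, uniformly in
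$a$~\cite{LY}. Integrating, the inverse Laplacian takes a source
$O(r^{-4})$ of zero average to a function $O(r^{-2})$. Schauder's
estimates, on balls of radius proportional to $r$, bound the Hessian of
that function by $O(r^{-4})$ in the scaled H\"older norms.

We now correct $U$ by a function $\varphi$, so as to make the volume
form a constant multiple of the flat one. In the above norms the source
(\ref{eps}) has size $a^{12}$. The non-linear terms of the
Monge-Amp\`ere equation have Lipschitz constant $O(a^{12}a^{-4})$ on a
ball of that size. The contraction principle gives a solution with
\beq
\partial\bar\partial\varphi=O(a^{12}r^{-4})\, .
\eeq
The constant multiple is $1+\av{\varepsilon}=1+O(a^{12})$, and we
remove it by rescaling the metric. The result is $\phi_a$. By the
uniqueness of the Ricci-flat metric in a K\"ahler class it is
symmetric, and it depends smoothly on $a$.

Since the volume form of $\phi_a$ is fixed, $h$ is traceless. It
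corresponds to a closed primitive $(1,1)$-form, which is harmonic, and
so $h$ is a transverse zero mode. Its vanishing trace is a Poisson
equation for $a\,\partial_a\varphi$. By (\ref{eps}) and the bound on
$\partial\bar\partial\varphi$, the source of this equation is again
$O(a^{12}r^{-4})$. Therefore
\beq
\phi_a=\tilde\phi+O(a^{12}r^{-4})\, ,\qquad
h=a\,\partial_a\tilde\phi+O(a^{12}r^{-4})\, ,
\eeq
and both errors are within those allowed in (\ref{near}) and
(\ref{far}).

\newpage
\renewcommand{\baselinestretch}{1}
\end{document}
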